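\documentclass{birkjour}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\np}{\nabla^{\bot}}
\newcommand{\Lv}{\operatorname{L}_{\mathrm{vor}}}
\newcommand{\Lo}{\operatorname{L}_0}
\newcommand{\K}{\operatorname{K}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The essential spectrum by time averaging]{The $L^2$ essential spectrum of the 2D Euler operator by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cox expresses the $L^2$ essential spectrum of the linearized 2D Euler operator in terms of the periods of the steady flow. We give a short proof that applies to all flows at once, whether or not they have arbitrarily long trajectories. It rests on one observation: since every streamline has zero area, a time average along the flow can have finite rank only if it vanishes.
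\end{abstract}

\maketitle

\section{Introduction}
The velocity $\bu$ and pressure $p$ of an ideal incompressible fluid satisfy the Euler equation
\begin{align*}
	\partial_t \bu + (\bu \cdot \nabla) \bu = - \nabla p, \qquad \nabla \cdot \bu = 0.
\end{align*}
For a two-dimensional flow $\bu = -\np \psi$, where $\np = (-\partial_2, \partial_1)$, the vorticity $\omega = -\Delta \psi$ obeys $\partial_t \omega = \np \psi \cdot \nabla \omega$. Linearizing about a steady state $\omega_0 = -\Delta \psi_0$ leads to the operator
\begin{align*}
	\Lv = \Lo + \K, \qquad \Lo = \np \psi_0 \cdot \nabla, \qquad \K = -\nabla \omega_0 \cdot \np \Delta^{-1}.
\end{align*}
It acts on the space $X_0$ of square-integrable functions with mean zero.

Shvydkoy and Latushkin \cite{LS03,LS05} studied the essential spectrum of $\Lv$ in Sobolev spaces on the torus. By building approximate eigenfunctions in long, thin flow boxes, they showed that in $L^2$ it is the whole imaginary axis when there are arbitrarily long trajectories. Cox \cite{C14} then determined the $L^2$ essential spectrum without this assumption. He restricts $\Lo$ to the union of the periodic orbits and writes the restriction as a direct integral, using the co-area formula. A separate argument excludes eigenvalues of finite multiplicity, and the construction of \cite{LS05} is invoked if the aperiodic orbits occupy positive area. Both techniques appear in later work: see \cite{LV18} for the direct integral, and \cite{CDLW26} for approximate eigenfunctions in a related problem.

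The purpose of this paper is to give a simpler proof of Cox's theorem. We consider weighted time averages along the steady flow. The value of such an average at a point is the integral against a measure carried by the streamline through that point. If the averaging operator has finite rank, this measure also has a density with respect to area, so it is zero. This fact locates the spectrum of $\Lo$ and shows at the same time that all of it is essential. We never compare neighboring streamlines. Consequently we need no tubular neighborhoods, continuity of the period, co-area formula, direct integrals or approximate eigenfunctions, and the results we quote are all textbook analysis.

Several ingredients have a history. The reduction from $\Lv$ to $\Lo$ by compactness is the one used in \cite{LS05,C14}. Reading the spectrum of a group from the time averages that vanish is the idea behind the Arveson spectrum \cite{A74}. The link between periods and spectrum is known for flows acting on continuous functions \cite{AG84,CL99}; for measure-preserving flows see \cite{G75} and Section 4 of \cite{AAF25}. The contrast between singular and absolutely continuous kernels is familiar from the representation of operators by measures \cite{W84}. Our contribution is to combine these ideas in Proposition \ref{prop:main}, which we prove directly.

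As in \cite{C14}, the domain $\Omega$ may be
\begin{enumerate}
	\item a bounded planar domain with smooth boundary, possibly with holes;
	\item a cylinder $(\R / L\Z) \times [a,b]$;
	\item the torus $\mathbb{T}^2$.
\end{enumerate}
In the first two cases the steady flow is required to satisfy $\np \psi_0 \cdot \bn = 0$ on $\partial \Omega$, where $\bn$ is the outward normal.

\begin{theorem}[Cox \cite{C14}]
\label{thm:main}
Suppose $\psi_0 \in C^3(\bar{\Omega})$ is a nonconstant steady state of the Euler equation on such a domain. If the flow of $\np \psi_0$ has arbitrarily long trajectories, then $\se(\Lv; X_0) = i\R$. Otherwise
\begin{align}
	\se(\Lv; X_0) = i \, \overline{\left\{ \frac{2\pi k}{T} : k \in \Z, \ T \text{ is the period of an orbit} \right\}}.
	\label{spec}
\end{align}
\end{theorem}

Both assertions will follow from the single identity $\se(\Lv; X_0) = i \overline{\Lambda}$, where $\Lambda$ is the set of frequencies defined in (\ref{freq}) below.


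\section{Definitions and notation}
\label{sec:def}
We use the functional setting of \cite{C14}. Let $X = L^2(\Omega; \mathbb{C})$, with norm $\| \cdot \|_2$. A function $\omega \in X$ belongs to the domain $D$ of $\Lo$, with $\Lo \omega = f \in X$, when
\begin{align}
	\int_{\Omega} f \phi = - \int_{\Omega} \omega \, \np \psi_0 \cdot \nabla \phi \qquad \text{for all } \phi \in C^{\infty}(\bar{\Omega}).
	\label{weak}
\end{align}
The domain of $\Lv$ is $D_0 = D \cap X_0$. For a closed operator $B$, the essential spectrum $\se(B)$ consists of those $z \in \mathbb{C}$ for which $B - z$ fails to be Fredholm.

For $\omega \in X_0$, the function $\psi = \Delta^{-1} \omega$ is the mean zero solution of $\Delta \psi = \omega$ that is constant on each boundary component $\Sigma_j$ and satisfies $\int_{\Sigma_j} \partial \psi / \partial n = 0$. In weak form, it is the element of
\begin{align*}
	V = \{ \eta \in H^1(\Omega) \cap X_0 : \eta \text{ is constant on each } \Sigma_j \}
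\end{align*}
determined by
\begin{align}
	\int_{\Omega} \nabla \psi \cdot \nabla \bar{\eta} = - \int_{\Omega} \omega \bar{\eta} \qquad \text{for all } \eta \in V.
	\label{poisson}
\end{align}
By the Poincar\'e inequality and the Riesz representation theorem, the operator $\Delta^{-1} : X_0 \to V$ is well defined and bounded.

The field $\np \psi_0$ is $C^2$, divergence-free and tangent to the boundary. It therefore generates an area-preserving $C^1$ flow $\varphi_t$ on $\bar{\Omega}$, defined for all $t \in \R$. The orbit, or streamline, through $x$ is $\Gamma_x = \{ \varphi_t(x) : t \in \R \}$. As a countable union of compact $C^1$ arcs, it is a Borel set of zero area.

The times $t$ with $\varphi_t(x) = x$ form a closed subgroup of $\R$. We call $x$ \emph{fixed}, \emph{periodic with period} $T > 0$, or \emph{aperiodic}, according as this subgroup is $\R$, $T\Z$ or $\{0\}$. Following \cite{LS05}, the flow has \emph{arbitrarily long trajectories} if its periods are unbounded or it has an aperiodic point. Finally, we define the sets of frequencies
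\begin{align}
	\Lambda_x = \begin{cases}
		\{0\} & \text{if $x$ is fixed}, \\
		(2\pi / T) \Z & \text{if $x$ has period $T$}, \\
		\R & \text{if $x$ is aperiodic},
	\end{cases}
	\qquad \quad
	\Lambda = \bigcup_{x \in \bar{\Omega}} \Lambda_x.
	\label{freq}
\end{align}


\section{Analytic preliminaries}
This section contains the standard reduction to the transport operator.

\begin{prop}
\label{prop:reduce}
We have $\se(\Lv; X_0) = \se(\Lo; X)$.
\end{prop}

The proof uses two lemmas. Set $U_t f = f \circ \varphi_t$. These operators form a unitary group on $X$. The group is strongly continuous, because $t \mapsto U_t f$ is continuous in the supremum norm for each $f \in C(\bar{\Omega})$.

\begin{lemma}
\label{lem:gen}
The operator $\Lo$, with domain $D$, is the generator of $U_t$. In particular, it is skew-adjoint.
\end{lemma}

\begin{proof}
Let $G$ be the generator, so that $G^* = -G$ by Stone's theorem. The chain rule shows that $C^1(\bar{\Omega})$ lies in the domain of $G$, and that $G = \np \psi_0 \cdot \nabla$ there. A subspace of the domain that is dense in $X$ and invariant under the group is a core \cite[Proposition II.1.7]{EN00}. Thus $C^1(\bar{\Omega})$ is a core, and so is $C^{\infty}(\bar{\Omega})$, which is dense in it for the $C^1$ norm. Condition (\ref{weak}) therefore says exactly that $\omega$ is in the domain of $G^*$ and $G^* \omega = -f$. Hence $\Lo = -G^* = G$.
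\end{proof}

\begin{lemma}
\label{lem:compact}
The operator $\K$ maps $X_0$ compactly into itself.
\end{lemma}

\begin{proof}
Let $\omega_n \to 0$ weakly in $X_0$. Then $\psi_n = \Delta^{-1} \omega_n$ tends to zero weakly in $H^1(\Omega)$, and hence strongly in $X$ by Rellich's theorem. From (\ref{poisson}) we get $\| \nabla \psi_n \|_2^2 \leq \| \omega_n \|_2 \| \psi_n \|_2 \to 0$. Since $\nabla \omega_0$ is bounded, $\| \K \omega_n \|_2 \to 0$, which proves compactness.

It remains to see that $\K \omega = \np \omega_0 \cdot \nabla \psi$ has mean zero, where $\psi = \Delta^{-1} \omega$. For $g \in C^{\infty}(\bar{\Omega})$ the divergence theorem gives
\begin{align*}
	\int_{\Omega} \np g \cdot \nabla \psi = \sum_j \psi|_{\Sigma_j} \int_{\Sigma_j} \np g \cdot \bn = 0,
\end{align*}
since $\np g \cdot \bn$ is a tangential derivative of $g$ along a closed curve. Now let $g \to \omega_0$ in $C^1(\bar{\Omega})$.
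\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
The unitary group $U_t$ fixes the constants, so it preserves their orthogonal complement $X_0$. By Lemma \ref{lem:gen}, $\Lo$ is then the direct sum of its restriction to $D_0$ and the zero operator on the constants. A one-dimensional summand does not affect the Fredholm property, and neither does a compact perturbation \cite[Theorem IV.5.26]{K95}. With Lemma \ref{lem:compact} this gives $\se(\Lo; X) = \se(\Lo; X_0) = \se(\Lv; X_0)$.
\end{proof}


\section{The streamline averages}
\label{sec:avg}
Let $A = -i \Lo$. By Lemma \ref{lem:gen}, $A$ is self-adjoint on $X$ and $U_t = e^{itA}$. For $h \in L^1(\R)$ put $\hat{h}(\lambda) = \int_{\R} h(t) e^{i \lambda t} \, dt$. The spectral theorem and Fubini's theorem show that the bounded operator $\hat{h}(A)$ is a time average:
\begin{align}
	\hat{h}(A) f = \int_{\R} h(t) \, U_t f \, dt.
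	\label{average}
\end{align}
The main step in our proof is the following description of when this average is trivial.

\begin{prop}
\label{prop:main}
For $h \in L^1(\R)$ the following are equivalent:
\begin{enumerate}
	\item[(a)] $\hat{h}$ vanishes on $\Lambda$;
	\item[(b)] $\hat{h}(A) = 0$;
	\item[(c)] $\hat{h}(A)$ has finite rank.
\end{enumerate}
\end{prop}

When $f \in C(\bar{\Omega})$, the integral (\ref{average}) converges in the supremum norm. So $\hat{h}(A) f$ is continuous, and at every point $x \in \bar{\Omega}$ we have
\begin{align}
	\big( \hat{h}(A) f \big)(x) = \int_{\R} h(t) f(\varphi_t(x)) \, dt = \int_{\bar{\Omega}} f \, d\mu_x.
	\label{kernel}
\end{align}
Here $\mu_x$ is the image of $h(t) \, dt$ under the map $t \mapsto \varphi_t(x)$. It is a complex Borel measure carried by $\Gamma_x$.

\begin{lemma}
\label{lem:orbit}
The measure $\mu_x$ is zero if and only if $\hat{h}$ vanishes on $\Lambda_x$.
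\end{lemma}

\begin{proof}
If $x$ is fixed, then $\mu_x = \hat{h}(0) \delta_x$.

If $x$ has period $T$, then $t \mapsto \varphi_t(x)$ induces a homeomorphism from $\R / T\Z$ onto $\Gamma_x$. This identifies $\mu_x$ with a measure on the circle whose Fourier coefficients are the numbers $\hat{h}(2\pi k / T)$, $k \in \Z$. Such a measure is zero exactly when all its coefficients are.

If $x$ is aperiodic, then $t \mapsto \varphi_t(x)$ is injective, so $\mu_x$ gives mass $\int_r^s h$ to the arc $\{ \varphi_t(x) : r \leq t \leq s \}$ for all $r < s$. Thus $\mu_x = 0$ exactly when $h = 0$ almost everywhere, that is, when $\hat{h}$ vanishes on $\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
If (a) holds, then Lemma \ref{lem:orbit} and (\ref{kernel}) show that $\hat{h}(A)$ vanishes on the dense subspace $C(\bar{\Omega})$. This gives (b), and (b) clearly implies (c).

Assume (c). The image of $C(\bar{\Omega})$ under $\hat{h}(A)$ is a finite-dimensional space of continuous functions, so the supremum norm and the $L^2$ norm are equivalent on it. Hence there are constants $C$ and $C'$ such that
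\begin{align*}
	\left| \int_{\bar{\Omega}} f \, d\mu_x \right| \leq \| \hat{h}(A) f \|_{\infty} \leq C \| \hat{h}(A) f \|_2 \leq C' \| f \|_2
\end{align*}
for all $x \in \bar{\Omega}$ and $f \in C(\bar{\Omega})$. By the Riesz representation theorem, each $\mu_x$ has an $L^2$ density with respect to area. But $\mu_x$ is carried by $\Gamma_x$, which has zero area. Therefore $\mu_x = 0$ for every $x$, and Lemma \ref{lem:orbit} gives (a).
\end{proof}


\section{Proof of the main theorem}
We first show that
\begin{align}
	\sigma(A) = \se(A) = \overline{\Lambda}.
	\label{specA}
\end{align}
All three sets are real, so fix $\lambda \in \R$. By a \emph{cutoff} we mean a function $\chi \in C_c^{\infty}(\R)$ equal to $1$ near $\lambda$. Every cutoff equals $\hat{h}$ for some Schwartz function $h$, so Proposition \ref{prop:main} applies to it.

If $\lambda \notin \overline{\Lambda}$, choose a cutoff that vanishes on $\Lambda$. Then $\chi(A) = 0$, so the bounded function $s \mapsto (1 - \chi(s)) / (s - \lambda)$, evaluated at $A$, is an inverse for $A - \lambda$. Thus $\sigma(A) \subseteq \overline{\Lambda}$.

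If $A - \lambda$ is Fredholm, it has a finite-dimensional kernel $N$ and closed range. It is then bounded below on $D \cap N^{\perp}$, so the part of $A$ in $N^{\perp}$ has no spectrum in some open interval around $\lambda$. For a cutoff supported in this interval, $\chi(A)$ is the orthogonal projection onto $N$, which has finite rank. Hence $\chi$ vanishes on $\Lambda$, and $\lambda \notin \overline{\Lambda}$. Thus $\overline{\Lambda} \subseteq \se(A) \subseteq \sigma(A)$, which proves (\ref{specA}).

Since $\Lo = iA$, Proposition \ref{prop:reduce} now yields $\se(\Lv; X_0) = i \overline{\Lambda}$.

If there are arbitrarily long trajectories, then either $\Lambda = \R$, or $\Lambda$ contains $(2\pi / T)\Z$ for arbitrarily large $T$. In both cases $\overline{\Lambda} = \R$. Otherwise every point is fixed or periodic, and at least one is periodic because $\psi_0$ is nonconstant. The frequency $0$ of the fixed points is then already obtained by taking $k = 0$, so $i \overline{\Lambda}$ is the right-hand side of (\ref{spec}). Theorem \ref{thm:main} is proved. \qed

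\medskip
We close with two remarks that are not needed for the proof.

\begin{remark}
The theorem is insensitive to two of our conventions. First, orbits in $\partial \Omega$ may be left out of $\Lambda$, since the implication from (a) to (b) only needs $\mu_x = 0$ at interior points.

Second, arbitrarily long trajectories could be defined using periodic orbits alone, because an aperiodic point $x$ forces the periods to be unbounded. Indeed, $\nabla \psi_0(x) \neq 0$, so by Sard's theorem there are points $x_n \to x$ on regular level sets of $\psi_0$ that miss $\partial \Omega$. These points are periodic. If their periods were bounded by $M$, we would have $\varphi_{t_n}(x_n) = x_n$ for some $t_n \in [1, 1+M]$. A limit point $t \geq 1$ of $\{t_n\}$ would then satisfy $\varphi_t(x) = x$, a contradiction.
\end{remark}

\begin{remark}
The stream function plays no part in the proof of (\ref{specA}). The same argument applies to any $C^1$ divergence-free vector field, tangent to the boundary, on a compact Riemannian manifold of dimension at least two. The dimension is used only to ensure that orbits have measure zero.
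\end{remark}


\end{document}
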